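\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cond}{Condition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\tg}{\nabla^{\Sigma}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Continuity of minimizers to least gradient problems]{Continuity of minimizers to least gradient problems with rough weights and anisotropic integrands}
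\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that minimizers of $\int_\Omega\vp(x,Du)$ with continuous Dirichlet data are unique and continuous in every dimension, for a general class of elliptic integrands and for Lipschitz domains with connected boundary. This answers a question of Jerrard, Moradifam and Nachman. For $\vp=a(x)|\xi|$, the hypothesis $a\in C^2$ in Zuniga's continuity theorem is replaced by a one-sided modulus of continuity $\omega$ for $\nabla a$ such that
\[
\int_0^1\frac{ds}{\sqrt{s\,\omega(s)}}=\infty .
\]
For every concave $\omega$ violating this condition we give a counterexample. We also obtain optimal H\"older and Lipschitz estimates. The main tool is an extension of Simon's strict maximum principle to singular minimizers of anisotropic perimeters.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the regularity of solutions to the least gradient problem
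\begin{equation}\label{LGP}\tag{$\vp$\,LGP}
\inf\left\{\int_\Omega\vp(x,Du):\ u\in BV_g(\Omega)\right\},
\end{equation}
where $\Omega\subset\R^n$, $n\ge2$, is a bounded Lipschitz domain, $\vp(x,\cdot)$ is a norm, $g\in C(\partial\Omega)$, and
\[
BV_g(\Omega):=\Big\{u\in BV(\Omega):\ \lim_{r\to0}\ \esssup_{\Omega\cap B_r(x)}|u-g(x)|=0\ \text{ for all }x\in\partial\Omega\Big\}.
\]
In the weighted case $\vp=a(x)|\xi|$, with $0<a\in C^2(\bar\Omega)$, Zuniga~\cite{Z} constructed a continuous minimizer in every dimension under a barrier condition on $\partial\Omega$. We improve this theorem in three ways. We allow anisotropic integrands, we find the exact modulus of continuity required of $\nabla a$, and we estimate the modulus of continuity of the solution.

For $\vp=|\xi|$, existence, uniqueness, continuity and H\"older estimates are due to Sternberg, Williams and Ziemer~\cite{SWZ}, building on~\cite{BDG}. Jerrard, Moradifam and Nachman~\cite{JMN} proved existence for general $\vp$, and uniqueness for sufficiently smooth elliptic $\vp$. They obtained continuity for $n\le3$, and for $n\le7$ when $\vp$ comes from a $C^{1,1}$ Riemannian metric. After their Theorem~1.3 they ask whether a minimizer can be discontinuous when $n\ge4$. Zuniga's theorem addresses $C^2$ weights. Fotouhi and Moradifam~\cite{FM} proved continuity and H\"older estimates when $\vp$ is independent of $x$, so that a solution can be compared with its translates. In the plane, Dweik and G\'orny~\cite{DG} obtained Sobolev estimates for smooth weights by optimal transport. In the negative direction, discontinuous minimizers are known for Lipschitz weights~\cite{LMSS}, and for $C^{1,\alpha}$ weights with any $\alpha<1$~\cite{JMN}.

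\smallskip
We now describe our hypotheses. A \emph{modulus} is a continuous, concave, nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. The integrand $\vp$ is continuous on $\R^n\times\R^n$ and is a norm in $\xi$; only its values for $x\in\bar\Omega$ matter. We assume that there are $\lambda\ge1$ and a modulus $\omega$ such that the following hold for all unit vectors $\nu$.
\begin{enumerate}
\item[(H1)] The derivatives $\vp_\xi,\vp_{\xi\xi}$ are continuous on $\bar\Omega\times(\R^n\setminus\{0\})$, and for $x\in\bar\Omega$, $p\perp\nu$,
\[
\lambda^{-1}\le\vp(x,\nu)\le\lambda,\qquad \lambda^{-1}|p|^2\le\vp_{\xi\xi}(x,\nu)p\cdot p\le\lambda|p|^2 .
\]
\item[(H2)] The maps $\vp_\xi(\cdot,\nu)$ and $\vp_{\xi\xi}(\cdot,\nu)$ are $\lambda$-Lipschitz on $\bar\Omega$.
\item[(H3)] There is a set $\Omega'\subset\Omega$ of full measure, independent of $\nu$, at whose points $\vp_\xi(\cdot,\nu)$ is differentiable. The function $b:=\sum_i\partial_{x_i}\vp_{\xi_i}$ is continuous on $\Omega'\times S^{n-1}$, and
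\[
b(x+t\nu,\nu)-b(x,\nu)\le\omega(t)
\]
whenever $t>0$ and the segment $[x,x+t\nu]$ lies in $\Omega$ with endpoints in $\Omega'$.
\end{enumerate}
The integrands in the uniqueness theorem of~\cite{JMN} (conditions $C_1$--$C_4$ there) satisfy these hypotheses with $\omega$ linear. A weighted integrand $a(x)|\xi|$ satisfies them if $a$ is positive and Lipschitz on $\bar\Omega$ and
\begin{equation}\label{eq:weight}
(\nabla a(x)-\nabla a(y))\cdot(x-y)\le|x-y|\,\omega(|x-y|)
\end{equation}
at all points of differentiability $x,y$ with $[x,y]\subset\Omega$; see Remark~\ref{rem:weight}. The condition that we impose on the modulus is
\begin{equation}\label{V}\tag{V}
\int_0^1\frac{ds}{\sqrt{s\,\omega(s)}}=\infty .
\end{equation}
It is the one found by V\'azquez~\cite{V} in the strong maximum principle for $\Delta w\le\omega(w)$. If $\omega(s)=s\log^p(1/s)$ near $0$, it holds exactly when $p\le2$. Admissible weights therefore include those with log-Lipschitz gradient. They also include all positive Lipschitz semiconcave weights, such as the minimum of finitely many $C^2$ weights, which need not be differentiable.

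Write $P_\vp(E,A):=\int_A\vp(x,D\chi_E)$. The following condition from~\cite{JMN} is needed only for existence.

\begin{cond}[Barrier condition]\label{cond:barrier}
Let $x_0\in\partial\Omega$ and let $\e>0$ be sufficiently small. If $V$ minimizes $P_\vp(\cdot,\R^n)$ among the sets $W\subset\Omega$ with $\Omega\setminus W\subset B_\e(x_0)$, then the boundary of the set of density points of $V$ does not meet $\partial\Omega\cap B_\e(x_0)$.
\end{cond}

A solution is continuous when its level surfaces stay apart. In~\cite{SWZ,Z} this is deduced from the strict maximum principle of Simon~\cite{S}; see also Moschen~\cite{Mo} and Ilmanen~\cite{I}. Those results rest on the theory of tangent cones, and so on a monotonicity formula, which is not available for general $\vp$. The anisotropic maximum principle of Solomon and White~\cite{SW} requires one of the two surfaces to be smooth.

We start instead from the observation of Caffarelli and C\'ordoba~\cite{CC} that the distance $d$ to a minimizing boundary is superharmonic (see~\cite{MS} for a version in nonsmooth spaces). We use $\vp_\xi(x,\nabla d)$ as an approximate calibration for a \emph{second} minimizing set. The calibration defect controls the tangential gradient of $d$ on the second boundary, and this gives a Caccioppoli inequality that holds across all singularities. We then apply De Giorgi's level set method on that boundary, using Sobolev and Poincar\'e type inequalities modelled on those of Bombieri and Giusti~\cite{BG}. The only regularity theory we need consists of density estimates.

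\smallskip
Our main result is the following.

\begin{thm}\label{thm:main}
Let $n\ge2$, let $\Omega\subset\R^n$ be a bounded Lipschitz domain with connected boundary, and assume {\rm(H1)--(H3)} and~\eqref{V}.
\begin{enumerate}
\item[(i)] For $g\in C(\partial\Omega)$, every minimizer of~\eqref{LGP} has a representative in $C(\bar\Omega)$, and its superlevel sets minimize $P_\vp$ in $\Omega$.
\item[(ii)] If $u_1,u_2$ are minimizers with continuous data $g_1\le g_2$, then $u_1\le u_2$.
\item[(iii)] Under the barrier condition, \eqref{LGP} has exactly one minimizer for each $g\in C(\partial\Omega)$.
\end{enumerate}
\end{thm}

Condition~\eqref{V} cannot be weakened, even for isotropic integrands with a two-sided modulus.

\begin{thm}\label{thm:sharp}
Let $n\ge2$ and let $\omega$ be a modulus for which~\eqref{V} fails. There is a weight $a\in C^1(\R^n)$, with $a\ge1$ and $|\nabla a(x)-\nabla a(y)|\le\omega(|x-y|)$, such that the unit ball satisfies the barrier condition and the following holds. For $g(x)=x_n$ minimizers exist, and each of them is essentially discontinuous at every point of $\{x_n=0,\ |x|<1/2\}$.
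\end{thm}

For the quantitative statement, let $\varrho:=\dist(\cdot,\partial\Omega)$. We call $\Omega$ \emph{strictly mean convex} if $\partial\Omega$ is of class $C^2$ and $\dv\vp_\xi(x,\nabla\varrho)$ is bounded above by a negative constant a.e.\ in $\Omega$ near $\partial\Omega$. For a $C^1$ weight this says that $aH+\partial_\nu a>0$ on $\partial\Omega$, where $H$ is the sum of the principal curvatures and $\nu$ is the outer normal. We write $g\in C^\beta$ if $g$ is the restriction of a function in $C^{0,\beta}(\R^n)$ when $0<\beta\le1$, or in $C^{1,\beta-1}(\R^n)$ when $1<\beta\le2$.

\begin{thm}\label{thm:modulus}
In the setting of Theorem~\ref{thm:main}, let $u$ be a minimizer and put
\[
\theta(r):=\sup\{|u(y)-g(x)|:\ x\in\partial\Omega,\ y\in\bar\Omega,\ |x-y|\le r\}.
\]
There are positive constants $k_*,C$, depending only on $\Omega,\vp,\omega$, such that for $x,y\in\Omega$:
\begin{enumerate}
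\item[(i)] If $|x-y|<k\le k_*$ and $\int_{|x-y|}^k ds/\omega(s)>C$, then $|u(x)-u(y)|\le2\theta(3k)$.
\item[(ii)] If $\omega$ is linear, then $|u(x)-u(y)|\le2\theta(C|x-y|)$.
\item[(iii)] If $\omega$ is linear, $\Omega$ is strictly mean convex and $g\in C^\beta$ with $0<\beta\le2$, then $u\in C^{0,\beta/2}(\bar\Omega)$. In particular, $C^{1,1}$ data give Lipschitz solutions.
\end{enumerate}
\end{thm}

Strict mean convexity implies the barrier condition (Lemma~\ref{lem:mc}), so the minimizer in (iii) exists. The exponent is the one obtained in~\cite{SWZ,FM} for integrands independent of $x$. It is optimal: for $\vp=|\xi|$, the function $(1-x_n)^{\beta/2}$ is a minimizer in the unit ball, with boundary values $2^{-\beta/2}|x-e_n|^\beta$.

\begin{rem}
Connectedness of $\partial\Omega$ is also used in~\cite{Z}, where it is regarded as a consequence of the barrier condition. It must in fact be assumed. The annulus $\{1<|x|<3\}$ is strictly mean convex for $a=|x|^{1-n}(1+(|x|-2)^2)$. If $g=0$ on the inner sphere and $g=1$ on the outer one, integration along rays shows that the only minimizer is $\chi_{\{|x|>2\}}$.
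\end{rem}

In \S2 we collect the facts about minimizing sets that we use. The strict maximum principle is proved in \S3. In \S4 we derive qualitative and quantitative separation of minimizing sets, and in \S5 we study mean convex boundaries. The three theorems above are proved in \S6.

\section{Notation and preliminaries}

Throughout, $\Omega$ is a bounded Lipschitz domain and (H1)--(H3) hold. Condition~\eqref{V} and the connectedness of $\partial\Omega$ are assumed only where stated. Positive constants $c,C$ may depend on $\Omega,\vp,\omega$, but never on the minimizing sets under discussion. We often use that $\omega(s)/s$ is nonincreasing.

For unit vectors $p,\nu$ and $x\in\bar\Omega$ we have
\[
\lambda^{-1}(1-p\cdot\nu)\le\vp(x,\nu)-\vp_\xi(x,p)\cdot\nu\le\lambda(1-p\cdot\nu).
\]
Indeed, let $\nu$ move at unit speed along a great circle starting at $p$, and call the middle term $h(s)$. Then $h(0)=h'(0)=0$ and $h''+h\in[\lambda^{-1},\lambda]$, so the bounds follow from $h(s)=\int_0^s\sin(s-t)(h''+h)(t)\,dt$ for $s\le\pi$. By homogeneity and evenness we obtain, for $|\nu|=1$,
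\begin{align}
|\vp_\xi(x,p)\cdot\nu|&\le\vp(x,\nu)-\tfrac1{2\lambda}|p-(p\cdot\nu)\nu|^2 &&\text{if }0<|p|\le1,\label{eq:convex}\\
\vp(x,\nu+q)&\le\vp_\xi(x,\nu)\cdot(\nu+q)+\lambda|q|^2 &&\text{if }|q|\le\tfrac12.\label{eq:smooth}
\end{align}
In particular $|\vp_\xi|\le\lambda$. By (H2), $b$ is bounded and $|b(x,\nu)-b(x,\nu')|\le C|\nu-\nu'|$ for unit vectors $\nu,\nu'$. If $\psi\in C^2$ and $\nabla\psi\neq0$, the field $\vp_\xi(x,\nabla\psi)$ is locally Lipschitz, and its divergence on $\Omega'$ is
\[
\Mm\psi:=\tr\big(\vp_{\xi\xi}(x,\nabla\psi)D^2\psi\big)+b(x,\nabla\psi).
\]

\begin{rem}\label{rem:weight}
For $\vp=a(x)|\xi|$, take $\Omega'$ to be the set where $a$ is differentiable, so that $b=\nabla a\cdot\nu$. Under~\eqref{eq:weight}, only the continuity of $\nabla a$ on $\Omega'$ needs comment. Integrating~\eqref{eq:weight} along almost every ray from $x\in\Omega'$ gives
\[
a(y)\le a(x)+\nabla a(x)\cdot(y-x)+|y-x|\,\omega(|y-x|)\qquad\text{if }|y-x|<\varrho(x).
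\]
If $x_j\to x$ in $\Omega'$, every limit point of $\nabla a(x_j)$ satisfies the same inequality at $x$, and so equals $\nabla a(x)$.
\end{rem}

A function $u\in BV_{loc}(\Omega)$ has \emph{least gradient} if $\int_K\vp(x,Du)\le\int_K\vp(x,D(u+v))$ for every $v\in BV(\Omega)$ with compact support $K$. A set $E$ is \emph{minimizing} if $\chi_E$ has least gradient. By the coarea formula it is enough to compare with sets. The complement of a minimizing set is minimizing. We recall four standard facts, whose proofs use only the continuity of $\vp$ and the fact that $\vp(x,\cdot)$ is a norm uniformly comparable to $|\cdot|$. For (a) and (b) see~\cite{BDG}, \cite[\S2]{JMN} and~\cite{Maz}. For (c) and (d) see~\cite[Ch.~21]{Mag} and~\cite[\S2]{DM}.

\begin{prop}\label{prop:facts}
\leavevmode
\begin{enumerate}
\item[(a)] If $u$ has least gradient, then $\{u>t\}$ and $\{u<t\}$ are minimizing for every $t$.
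\item[(b)] $P_\vp(E\cup F,\cdot)+P_\vp(E\cap F,\cdot)\le P_\vp(E,\cdot)+P_\vp(F,\cdot)$.
\item[(c)] Let $E$ be minimizing in $\Omega$, $\mu:=|D\chi_E|$ and $\Sigma:=\Omega\cap\spt\mu$. If $x\in\Sigma$ and $B_r(x)\subset\Omega$, then
\[
|B_r(x)\cap E|\ge cr^n,\qquad|B_r(x)\setminus E|\ge cr^n,\qquad cr^{n-1}\le\mu(B_r(x))\le Cr^{n-1}.
\]
Moreover $\Hh^{n-1}(\Sigma\setminus\partial^*E)=0$, so $\mu$ is the restriction of $\Hh^{n-1}$ to $\Sigma$.
\item[(d)] Suppose that integrands $\vp_j$ converge locally uniformly to a norm $\vp_0(\xi)$, and that $E_j$ is $\vp_j$-minimizing in $B_j(0)$. Along a subsequence, $E_j$ converges in $L^1_{loc}$ to a set $E_0$ that is $\vp_0$-minimizing in $\R^n$, and $\vp_j(x,D\chi_{E_j})\rightharpoonup\vp_0(D\chi_{E_0})$ as Radon measures.
\end{enumerate}
\end{prop}

We always replace a minimizing set $E$ by its \emph{closed representative}
\[
\{x\in\Omega:\ |E\cap B_r(x)|>0\text{ for all }r>0\},
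\]
which differs from it by a null set, by (c). Then $E$ is relatively closed in $\Omega$ and $\Sigma=\Omega\cap\partial E$. The symbols $\mu$ and $\Sigma$ always refer to the set called $E$, and in integrals against $\mu$ the vector $\nu$ is its outer normal. The tangential gradient $\tg\zeta$ of a Lipschitz function exists $\mu$-a.e., and it vanishes $\mu$-a.e.\ on each level set of $\zeta$.

If $U\ge0$ is Lipschitz and $E\cap\spt U$ is a compact subset of $\Omega$, then
\begin{equation}\label{eq:min}
\int U\vp(x,\nu)\,d\mu\le\int_E\vp(x,\nabla U)\,dx .
\end{equation}
To see this, multiply $U$ by a constant and by a cutoff equal to $1$ near $E\cap\spt U$, so that $U\le1$ and $U$ has compact support. Then compare $\chi_E$ with $(1-U)\chi_E$. A first consequence is the usual comparison with smooth barriers.

\begin{lem}\label{lem:barrier}
Let $E$ be minimizing in $\Omega$, let $D\subset\Omega$ be open, and let $\psi\in C^2(D)$ with $\nabla\psi\ne0$. Suppose that $\{x\in E\cap D:\psi\ge0\}$ is compact and that $\Mm\psi>0$ a.e.\ in $\{\psi>0\}$. Then $\psi\le0$ on $E\cap D$.
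\end{lem}

\begin{proof}
Let $U=\psi_+$ and $Z=\vp_\xi(x,\nabla\psi)$. By~\eqref{eq:min} and the Gauss--Green formula in $D$,
\[
\int_D U\vp(x,\nu)\,d\mu\le\int_{E\cap D}Z\cdot\nabla U=\int_D U\,Z\cdot\nu\,d\mu-\int_{E\cap D}U\,\Mm\psi .
\]
Since $Z\cdot\nu\le\vp(x,\nu)$, the set $E\cap\{\psi>0\}$ is null. By our choice of representative it is empty.
\end{proof}

We also need a Sobolev inequality on $\Sigma$. The argument is classical; compare~\cite{BG} and, for anisotropic integrands, \cite{Y}. We identify $(n-1)$-currents of locally finite mass with $\R^n$-valued measures, so that the boundary of $E$ is $\nu\mu=-D\chi_E$. Integer multiplicity cycles in $\R^n$ are then the gradients of integer valued $BV_{loc}$ functions~\cite[\S27]{Sb}.

\begin{lem}\label{lem:sob}
Let $D\subset\Omega$ be a Lipschitz domain with connected boundary, and let $E$ be minimizing in $\Omega$. Then $\mu(D)\le C(D,\lambda)$. If $\zeta\ge0$ is Lipschitz and $\Sigma\cap\spt\zeta$ is a compact subset of $D$, then
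\[
\|\zeta\|_{L^{n/(n-1)}(\mu)}\le S_D\int|\tg\zeta|\,d\mu ,
\]
where $S_D$ depends only on $D$ and $\lambda$. For a ball of radius $r$ one can take $S_D=Cr^{1/n}$.
\end{lem}

\begin{proof}
The mass bound follows from~\eqref{eq:min} with $U=\min\{1,(\dist(\cdot,\R^n\setminus D)/\eta-1)_+\}$ and $\eta\to0$.

Let $T_s$ be the restriction of $\nu\mu$ to $\{\zeta>s\}$. By slicing~\cite[\S28]{Sb}, $T_s$ is an integral current with compact support in $D$ for a.e.\ $s>0$, and $\int_0^\infty\M(\partial T_s)\,ds=\int|\tg\zeta|\,d\mu$. By Minkowski's integral inequality it suffices to prove
\begin{equation}\label{eq:iso}
\M(T_s)\le C\,\M(\partial T_s)^{n/(n-1)} .
\end{equation}
In view of the mass bound, we may assume that $m:=\M(\partial T_s)$ is smaller than a constant in $(0,1)$ depending on $D$.

There is an integral current $R$ with compact support in $D$ such that $\partial R=\partial T_s$ and $\M(R)\le Cm^{n/(n-1)}$. If $n=2$, then $m=0$ and we take $R=0$. If $n\ge3$, the isoperimetric theorem~\cite[4.2.9--4.2.10]{F} gives a filling of $\partial T_s$ of mass at most $Cm^{(n-1)/(n-2)}$, supported within distance $Cm^{1/(n-2)}$ of $D$. Choose a bi-Lipschitz collar $\partial D\times(-1,1)$ in which $D$ corresponds to positive heights. Push the filling forward by the map $(y,t)\mapsto(y,\max\{t,\eta\})$, extended by the identity. For small $\eta$ this map fixes a neighborhood of $\spt T_s$, and its Lipschitz constant is bounded independently of $\eta$. This gives $R$.

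Now $T_s-R=-Dv$ for some $v\in BV_{loc}(\R^n)$. Since $\partial D$ is connected, $v$ is constant near $\partial D$, and we may take this constant to be $0$. Comparing $\chi_E$ with $\chi_E-v\chi_D$ gives $\M(T_s)\le\lambda^2\M(R)$, which proves~\eqref{eq:iso}. Only the bounds $\lambda^{-1}\le\vp(x,\nu)\le\lambda$ entered the constants, so the last assertion follows by scaling.
\end{proof}

\section{A strict maximum principle for $\vp$-minimizing sets}

This section is devoted to the following theorem. The contact point may be singular for both boundaries.

\begin{thm}[Strict maximum principle]\label{thm:smp}
Assume~\eqref{V}. Let $E_1\subset E_2$ be minimizing in $\Omega$ and let $x_0\in\Omega\cap\partial E_1\cap\partial E_2$. Then $\partial E_1$ and $\partial E_2$ coincide near $x_0$.
\end{thm}

It is more symmetric to work with $E_1$ and the complement of $E_2$. For the rest of the section, $E$ and $F$ are nonempty minimizing sets with $|E\cap F|=0$. For closed representatives this gives $E\cap F=\Sigma\cap\partial F$. We set
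\[
d:=\dist(\cdot,F),\qquad \Oo:=\{x\in\Omega:\ d(x)<\varrho(x)\},\qquad z:=\vp_\xi(x,\nabla d).
\]
The field $z$ is defined a.e.\ in $\Omega\setminus F$, hence a.e.\ in $E$.

\subsection{The distance function as a calibration}

In $\Omega\setminus F$ we have $D^2d\le d^{-1}I$ in the sense of distributions. By Alexandrov's theorem, $d$ has a second order expansion at almost every point of this set. In the next lemma $\Mm d$ is computed from that expansion.

\begin{lem}\label{lem:dist}
$\Mm d\le C\omega(d)$ a.e.\ in $\Oo\setminus F$.
\end{lem}

\begin{proof}
Let $x\in\Omega'\cap\Oo\setminus F$ be a point at which
\[
d(x+h)=t+\nu\cdot h+\tfrac12Xh\cdot h+o(|h|^2).
\]
Then $|\nu|=1$, the point $y:=x-t\nu$ belongs to $F$, and $[x,y]\subset\Omega$. Put $A_x=\vp_{\xi\xi}(x,\nu)$ and $A_y=\vp_{\xi\xi}(y,\nu)$. Both matrices annihilate $\nu$ and are uniformly positive on $\nu^\perp$. As in comparison proofs for viscosity solutions~\cite{CIL}, we use their square roots. Define $M\nu=\nu$ and $M=A_x^{1/2}A_y^{-1/2}$ on $\nu^\perp$. Then $MA_yM^T=A_x$, and $|M-I|\le Ct$ by (H2). Hence the matrix
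\[
Y:=M^TXM-t^{-1}(M-I)^T(M-I)
\]
satisfies $\tr(A_yY)\ge\tr(A_xX)-Ct$.

If $y+e\in F$, then
\[
d(x+Me)\le|t\nu+(M-I)e|\le t+\nu\cdot(M-I)e+\tfrac1{2t}|(M-I)e|^2 .
\]
Expanding the left side, we find
\begin{equation}\label{eq:touch}
\nu\cdot e+\tfrac12Ye\cdot e\le o(|e|^2)\qquad\text{as }e\to0,\ y+e\in F .
\end{equation}

We claim that $\tr(A_yY)+b(x,\nu)\le\omega(t)$. Suppose not, and consider on $B_r(y)$ the function
\[
\psi(y+e):=\nu\cdot e+\tfrac12Ye\cdot e-2\e|e|^2+\e r^2/4 .
\]
By (H3), for almost every small $e$ we have
\[
b(y+e,\nu)\ge b(x+e,\nu)-\omega(t)=b(x,\nu)-\omega(t)+o(1).
\]
Thus $\Mm\psi>0$ a.e.\ in $B_r(y)$ if first $\e$ and then $r$ are chosen small. By~\eqref{eq:touch} we may also assume that $\psi(y+e)\le\e(r^2/4-|e|^2)$ for $y+e\in F\cap B_r(y)$. Lemma~\ref{lem:barrier}, applied to $F$, gives $\psi(y)\le0$, which is false.

The claim yields $\Mm d(x)\le\omega(t)+Ct\le C\omega(t)$.
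\end{proof}

\begin{prop}\label{prop:cal}
If $U\ge0$ is Lipschitz and $E\cap\spt U$ is a compact subset of $\Oo$, then
\begin{equation}\label{eq:cal}
-\int_Ez\cdot\nabla U+\frac1{2\lambda}\int U|\tg d|^2d\mu\le\int U\vp(x,\nu)\,d\mu+C\int_EU\,\omega(d).
\end{equation}
\end{prop}

\begin{proof}
After multiplying by a cutoff we may assume that $\spt U$ is a compact subset of $\Oo$.

\emph{Step 1: the case $\spt U\cap F=\emptyset$.} Let $d_\e$ be a mollification of $d$. Let $\gamma$ be smooth and nondecreasing, equal to $0$ near $0$ and to $1$ on $[1/(2\lambda),\infty)$. Set
\[
V(x,p):=\gamma(\vp(x,p))\,\vp_\xi(x,p),\qquad z_\e:=V(x,\nabla d_\e).
\]
For $|p|\le1$, the map $V$ is Lipschitz and $V_p=\gamma'\vp_\xi\otimes\vp_\xi+\gamma\vp_{\xi\xi}$ is bounded and nonnegative. On $\spt U$ the matrices $D^2d_\e$ are bounded above uniformly in $\e$, and therefore so is $\dv z_\e$. Moreover $\nabla d_\e\to\nabla d$ a.e., and $D^2d_\e$ converges a.e.\ to the Alexandrov Hessian. Hence $z_\e\to z$ and $\dv z_\e\to\Mm d$ a.e.\ on $\spt U$. Fatou's lemma and Lemma~\ref{lem:dist} give
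\[
\limsup_{\e\to0}\int_EU\dv z_\e\le C\int_EU\,\omega(d).
\]
By the Gauss--Green formula and~\eqref{eq:convex},
\[
-\int_Ez_\e\cdot\nabla U\le\int_EU\dv z_\e+\int U\Big(\vp(x,\nu)-\frac1{2\lambda}|\tg d_\e|^2\Big)d\mu .
\]
The functions $d_\e$ are $1$-Lipschitz and converge uniformly, so their tangential gradients converge weakly on every $C^1$ hypersurface. Since $\Sigma$ is rectifiable, $\tg d_\e\rightharpoonup\tg d$ in $L^2(U\mu)$. Lower semicontinuity now gives~\eqref{eq:cal}.

\emph{Step 2: the general case.} We work near $\spt U$. Let $v_\e$ be the standard mollification of $\chi_F$ at scale $\e$. By Proposition~\ref{prop:facts}(c), there is $s\in(0,1/2)$ such that $v_\e\ge2s$ on $F$ for all small $\e$. Thus $\eta_\e:=1-\min\{v_\e,s\}/s$ vanishes near $F$, and it tends to $1$ at each point outside $F$.

Jensen's inequality, the continuity of $\vp$ and lower semicontinuity show that $\vp(x,Dv_\e)\rightharpoonup\vp(x,D\chi_F)$. We can split
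\[
\vp(x,Dv_\e)=\vp(x,D\min\{v_\e,s\})+\vp(x,D(v_\e-s)_+).
\]
The two truncations converge to $s\chi_F$ and $(1-s)\chi_F$. Each term is lower semicontinuous and the sum converges to the sum of the lower bounds, so each term converges. Hence $\vp(x,D\eta_\e)\rightharpoonup\vp(x,D\chi_F)$. As $U\chi_E$ is upper semicontinuous,
\[
\limsup_{\e\to0}\int_EU\,z\cdot\nabla\eta_\e\le\int_EU\,\vp(x,D\chi_F)=\int_FU\vp(x,\nu)\,d\mu .
\]
For the equality, note that both perimeter measures equal $\Hh^{n-1}$ on $E\cap F=\Sigma\cap\partial F$, and that the two normals agree up to sign almost everywhere on this set.

Apply Step 1 to $U\eta_\e$ and let $\e\to0$. The term just estimated and the limit of $\int U\eta_\e\vp(x,\nu)\,d\mu$ add up to at most $\int U\vp(x,\nu)\,d\mu$. Since $\tg d=0$ $\mu$-a.e.\ on $F$, we obtain~\eqref{eq:cal}.
\end{proof}

Combining this with the minimality of $E$ gives the estimate on which the rest of the paper depends.

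\begin{prop}[Caccioppoli inequality]\label{prop:cacc}
There is $\e_0\in(0,1/2)$, independent of $E$ and $F$, with the following property. Let $f=d+\psi$, where $\psi\ge0$ is Lipschitz with constant $\ell\le\e_0$. Suppose that $0<t\le\e_0\diam\Omega$ and that $E\cap\{f\le t\}$ is a compact subset of $\Oo$. Then
\begin{align}
|E\cap\{f<t\}|&\le C\int(t-f)_+\,d\mu,\label{eq:vol}\\
\int(t-f)_+|\tg f|^2\,d\mu&\le C\big(\ell^2+t\omega(t)\big)\int(t-f)_+\,d\mu.\label{eq:cacc}
\end{align}
\end{prop}

\begin{proof}
Let $U=(t-f)_+$ and $v=|E\cap\{f<t\}|$. We have $U\omega(d)\le t\omega(t)$. For small $\e_0$ we also have $z\cdot\nabla f\ge\lambda^{-1}-\lambda\ell\ge1/(2\lambda)$. So~\eqref{eq:cal} gives
\[
\frac v{2\lambda}\le\lambda\int U\,d\mu+Ct\omega(t)\,v .
\]
The last term can be absorbed if $\e_0$ is small, which proves~\eqref{eq:vol}. Next, \eqref{eq:cal}, \eqref{eq:min} and~\eqref{eq:smooth} give
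\[
\frac1{2\lambda}\int U|\tg d|^2d\mu\le\int_{E\cap\{f<t\}}\big(\vp(x,\nabla f)-z\cdot\nabla f\big)+Ct\omega(t)v\le C\big(\ell^2+t\omega(t)\big)v .
\]
Now~\eqref{eq:cacc} follows from~\eqref{eq:vol} and $|\tg f|^2\le2|\tg d|^2+2\ell^2$.
\end{proof}

\subsection{Level set estimates}

The following is a differential form of De Giorgi's iteration.

\begin{lem}\label{lem:DG}
Let $D$ be as in Lemma~\ref{lem:sob}. Let $f$ be Lipschitz, with $\Sigma\cap\{f\le k\}$ a nonempty compact subset of $D$. Suppose that for some $\sigma>0$,
\[
\int(t-f)_+|\tg f|^2d\mu\le\sigma^2\int(t-f)_+\,d\mu\qquad\text{for all }t\le k .
\]
Then $k-\min_\Sigma f\le2(n+1)S_D\,\sigma\,\mu(\{f<k\})^{1/n}$.
\end{lem}

\begin{proof}
Put $I(t)=\int(t-f)_+\,d\mu$, $m(t)=\mu(\{f<t\})$ and $A=2S_D\sigma$. Then $I'=m$ a.e., and $I(t)>0$ for $t>\min_\Sigma f$. By H\"older's inequality, Lemma~\ref{lem:sob} and the Cauchy--Schwarz inequality,
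\[
I^2\le m^{1+1/n}\,\|(t-f)_+^2\|_{L^{n/(n-1)}(\mu)}\le2S_D\,m^{1+1/n}\int(t-f)_+|\tg f|\,d\mu\le A\,m^{1+1/n}I .
\]
Thus $I\le Am^{1+1/n}$, and $(n+1)(I^{1/(n+1)})'\ge A^{-n/(n+1)}$ a.e.\ on $(\min_\Sigma f,k)$. Integrating,
\[
k-\min_\Sigma f\le(n+1)A^{n/(n+1)}I(k)^{1/(n+1)}\le(n+1)A\,m(k)^{1/n}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:local}
There is a constant $\tau_0>0$ such that the following hold whenever $0<k\le\e_0r$.
\begin{enumerate}
\item[(a)] If $x\in\Sigma$, $B_{2r}(x)\subset\Omega$, $r^2\omega(k)\le k$ and $d(x)\le k/2$, then
\[
\mu\big(B_r(x)\cap\{d<k\}\big)\ge\tau_0r^{n-1}.
\]
\item[(b)] If $x\in\Sigma$ and $B_{8r}(x)\subset\Omega$, then
\[
\int_{B_r(x)\cap\{d<k\}}|\tg d|^2d\mu\le C\big(k^2r^{-2}+k\omega(k)\big)r^{n-1}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $f=d+k|\cdot-x|/r$. In case (a) we have $\{f\le k\}\subset\bar B_r(x)\cap\Oo$. By~\eqref{eq:cacc}, Lemma~\ref{lem:DG} applies with $D=B_{2r}(x)$ and $\sigma=Ck/r$. It gives $k/2\le Cr^{1/n}(k/r)\,\mu(\{f<k\})^{1/n}$, which proves (a).

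In case (b) we have $\{f\le3k\}\subset\bar B_{3r}(x)\cap\Oo$, and $3k-f\ge k$ on $B_r(x)\cap\{d<k\}$. Apply~\eqref{eq:cacc} with $t=3k$, and use $\mu(B_{3r}(x))\le Cr^{n-1}$ and $|\tg d|\le|\tg f|+k/r$.
\end{proof}

When $\omega$ is linear we may let $k\to0$ in (a), keeping $r$ small and fixed. This already gives
\begin{equation}\label{eq:fat}
\omega\text{ linear and }E\cap F\neq\emptyset\quad\Longrightarrow\quad\Hh^{n-1}(\Sigma\cap\partial F)>0 .
\end{equation}

\subsection{Connectedness of minimizing boundaries}

The two lemmas of this subsection concern a single minimizing set $E$. The first is a weak Poincar\'e inequality. Its proof follows the compactness scheme of~\cite{BG}, with~\eqref{eq:fat} used to show that the limit cannot split.

\begin{lem}\label{lem:conn}
For every $\tau>0$ there is $L=L(\tau)\ge1$, independent of $E$, with the following property. Suppose that $B_{Lr}(x)\subset\Omega$, and that $\zeta:\R^n\to[0,1]$ is Lipschitz with $\mu(B_r(x)\cap\{\zeta=i\})\ge\tau r^{n-1}$ for $i=0,1$. Then
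\[
\int_{B_{Lr}(x)}|\tg\zeta|\,d\mu\ge r^{n-2}/L .
\]
\end{lem}

\begin{proof}
Suppose that the statement fails for $L=j$, $j=1,2,\dots$, with centers $x_j$ and radii $r_j$. Then $r_j\to0$, and we may assume $x_j\to\bar x\in\bar\Omega$. The integrands $\vp_j(x,\xi)=\vp(x_j+r_jx,\xi)$ converge to $\vp_0:=\vp(\bar x,\cdot)$. After rescaling we have $\vp_j$-minimizing sets $E_j$ in $B_j(0)$. Slicing at a suitable level of the corresponding function $\zeta_j$, we write
\[
D\chi_{E_j}=T_j+T_j' .
\]
Here $T_j,T_j'$ are mutually singular integer multiplicity currents. Each has mass at least $\tau$ in $B_1(0)$ and boundary mass at most $1/j$ in $B_j(0)$.

By Proposition~\ref{prop:facts}(d) and the Federer--Fleming compactness theorem~\cite[\S27]{Sb}, we may assume that $E_j\to E_0$, $T_j\rightharpoonup Dw$ and $T_j'\rightharpoonup Dw'$, where $w,w'\in BV_{loc}(\R^n;\mathbb Z)$ and $w+w'=\chi_{E_0}$. Let $\sigma,\sigma'$ be weak limits of the measures $\vp_j(x,T_j)$ and $\vp_j(x,T'_j)$. Then
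\[
\sigma\ge\vp_0(Dw),\qquad\sigma'\ge\vp_0(Dw'),\qquad\sigma+\sigma'=\vp_0(D\chi_{E_0})\le\vp_0(Dw)+\vp_0(Dw').
\]
All of these are therefore equalities. It follows that $w$ and $w'$ are nonconstant. They also have least gradient, since a perturbation lowering the energy of one of them would lower that of $\chi_{E_0}$.

Choose integers $i,i'$ such that $A=\{w\ge i\}$ and $A'=\{w'\ge i'\}$ have nonzero perimeter. These sets are minimizing in $\R^n$. If $i+i'\ge2$, their intersection is null. If $i+i'\le1$, the same is true of their complements. Passing to complements if necessary, and using the coarea formula, we have
\begin{equation}\label{eq:split}
|A\cap A'|=0,\qquad\vp_0(D\chi_A)+\vp_0(D\chi_{A'})\le\vp_0(D\chi_{E_0}).
\end{equation}

Apply Proposition~\ref{prop:facts}(d) to $A/R$, $A'/R$ and $E_0/R$ along a sequence $R\to\infty$. The limits $A_*,A_*',E_*$ are minimizing and still satisfy~\eqref{eq:split}. By the lower density estimate, $0\in\partial A_*\cap\partial A_*'$. The norm $\vp_0$ satisfies (H1)--(H3) in the unit ball with $\omega(s)=s$, so~\eqref{eq:fat} gives $\Hh^{n-1}(\partial A_*\cap\partial A_*')>0$. By~\eqref{eq:split}, almost every point of this intersection lies in $\partial^*E_*$, and the three normals agree there up to sign. Comparing densities in~\eqref{eq:split} gives $2\vp_0(\nu)\le\vp_0(\nu)$, a contradiction.
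\end{proof}

The second lemma is a functional form of the comparability of intrinsic and extrinsic distances on $\Sigma$. For the area integrand, compare the discussion in~\cite{J}.

\begin{lem}\label{lem:qc}
There is a constant $L_1$ with the following property. Let $x,y\in\Sigma$ and $r=|x-y|>0$, with $B_{L_1r}(x)\subset\Omega$. If $\zeta$ is Lipschitz and $|\tg\zeta|\le1$ $\mu$-a.e.\ in $B_{L_1r}(x)$, then $|\zeta(x)-\zeta(y)|\le Cr$.
\end{lem}

\begin{proof}
We may assume that $\zeta(x)=0$ and $\zeta(y)=3k$ with $k\ge r$. Let $f=|\zeta|+k|\cdot-x|/r$. Then $\{f\le k\}\subset\bar B_r(x)$, and $|\tg f|\le2k/r$ there. Lemma~\ref{lem:DG}, with $D=B_{2r}(x)$ and $\sigma=2k/r$, gives $\mu(B_r(x)\cap\{\zeta<k\})\ge cr^{n-1}$. In the same way, $\mu(B_r(y)\cap\{\zeta>2k\})\ge cr^{n-1}$.

Let $L=L(2^{1-n}c)$ and $L_1=3L$. Lemma~\ref{lem:conn}, applied in $B_{2r}(x)$ to $\min\{1,(\zeta/k-1)_+\}$, yields
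\[
(2r)^{n-2}/L\le\mu(B_{2Lr}(x))/k\le Cr^{n-1}/k .
\]
Hence $k\le Cr$.
\end{proof}

\subsection{A proof of Theorem~\ref{thm:smp}}

We first show that a lower bound for $d$ spreads along $\Sigma$.

\begin{lem}\label{lem:spread}
There are constants $\kappa\in(0,1)$ and $L_2$ with the following property. Suppose that
\[
x\in\Sigma,\qquad B_{L_2r}(x)\subset\Omega,\qquad 0<k\le\e_0r,\qquad r^2\omega(\kappa k)\le\kappa k .
\]
If $d\ge k$ on $\Sigma\cap B_r(x)$, then $d\ge\kappa k$ on $\Sigma\cap B_{2r}(x)$.
\end{lem}

\begin{proof}
We may assume that $\tau_0$ is smaller than the lower density constant in Proposition~\ref{prop:facts}(c). Let $L=L(3^{1-n}\tau_0)$, $L_2=24L$ and $B=B_{3Lr}(x)$. Let $\kappa=2^{-N-1}$, where $N$ is chosen below. The constants $c,C$ in this proof do not depend on $N$. Note that $r^2\omega(t)\le t$ for all $t\ge\kappa k$.

Suppose that $d(y)<\kappa k$ for some $y\in\Sigma\cap B_{2r}(x)$. By Lemma~\ref{lem:local}(a) at $y$, and by the hypothesis at $x$, both sets
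\[
B_{3r}(x)\cap\{d<2^{-N}k\}\quad\text{and}\quad B_{3r}(x)\cap\{d\ge k\}
\]
have $\mu$-measure at least $\tau_0r^{n-1}$. Let $t=2^{-i}k$ with $0\le i<N$, and put $G_i=B\cap\{t/2<d<t\}$. Apply Lemma~\ref{lem:conn} to $\min\{1,(2d/t-1)_+\}$, and then the Cauchy--Schwarz inequality and Lemma~\ref{lem:local}(b) in $B$. This gives
\[
cr^{n-2}\le\frac2t\int_{G_i}|\tg d|\,d\mu\le Cr^{(n-3)/2}\mu(G_i)^{1/2}.
\]
So $\mu(G_i)\ge cr^{n-1}$. The $N$ sets $G_i$ are disjoint and $\mu(B)\le Cr^{n-1}$. This is impossible once $N$ is fixed large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smp}]
Let $E=E_1$ and let $F$ be the closed representative of $\Omega\setminus E_2$. We show that $d(x_1)=0$ for every $x_1\in\Sigma$ such that $B:=B_{L_1|x_1-x_0|}(x_0)$ has closure in $\Omega$. This gives $\partial E\subset\partial F$ near $x_0$. The reverse inclusion follows by exchanging $E$ and $F$.

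Suppose that $d(x_1)>0$. Choose $r_*\in(0,d(x_1)/2)$ with $B_{L_2r_*}(x)\subset\Omega$ for all $x\in\bar B$. Then choose $k_0\in(0,\e_0r_*)$ with $k_0\omega(k_0)\le\kappa\e_0^2$, and put
\[
k_j:=\kappa^jk_0,\qquad r_j:=\min\Big\{r_*,\sqrt{k_{j+1}/\omega(k_{j+1})}\Big\}.
\]
The sequence $r_j$ is nonincreasing, and $k_j\le\e_0r_j$. Since
\[
\int_{k_{j+1}}^{k_j}\frac{ds}{\sqrt{s\omega(s)}}\le\log(1/\kappa)\sqrt{k_j/\omega(k_j)},
\]
condition~\eqref{V} gives $\sum_jr_j=\infty$.

Consider the closed sets
\[
A_j:=\{x\in\Sigma\cap\bar B:\ d\ge k_j\text{ on }\Sigma\cap B_{r_j}(x)\}.
\]
They increase with $j$, they contain $x_1$, and none contains $x_0$. By Lemma~\ref{lem:spread}, every point of $\Sigma\cap\bar B$ at distance less than $r_j$ from $A_j$ lies in $A_{j+1}$. Hence $\zeta_j:=(r_j-\dist(\cdot,A_j))_+$ equals $r_j$ on $A_j$ and vanishes on $(\Sigma\cap\bar B)\setminus A_{j+1}$. It follows that
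\[
|\tg\zeta_j|\le\chi_{A_{j+1}\setminus A_j}\qquad\mu\text{-a.e.\ in }B .
\]
For any $J$, the function $\zeta=\sum_{j\le J}\zeta_j$ therefore satisfies $|\tg\zeta|\le1$ $\mu$-a.e.\ in $B$. Lemma~\ref{lem:qc} gives
\[
\sum_{j\le J}r_j=\zeta(x_1)-\zeta(x_0)\le C|x_1-x_0| .
\]
This contradicts $\sum_jr_j=\infty$.
\end{proof}

\section{Separation of minimizing sets}

In this section $\partial\Omega$ is connected, so Lemma~\ref{lem:sob} is available with $D=\Omega$. We show that two minimizing sets that are apart near $\partial\Omega$ are apart everywhere.

\begin{prop}\label{prop:sep}
Assume~\eqref{V}. If $E,F$ are minimizing in $\Omega$ and $K:=E\cap F$ is a compact subset of $\Omega$, then $K=\emptyset$.
\end{prop}

\begin{proof}
Suppose first that $K\ne\emptyset$ and $|K|=0$. Then $K=\Sigma\cap\partial F$, and by Theorem~\ref{thm:smp} this compact set is relatively open in $\Sigma$. For small $\eta$, the function $\zeta=(1-\dist(\cdot,K)/\eta)_+$ equals $\chi_K$ on $\Sigma$, so $\tg\zeta=0$ $\mu$-a.e. Lemma~\ref{lem:sob} gives $\mu(K)=0$. This is impossible for a nonempty relatively open subset of $\Sigma$.

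It remains to show that $|K|=0$ always holds. Write $P=P_\vp(\cdot,\Omega)$, which is finite on minimizing sets. Proposition~\ref{prop:facts}(b), applied to $E$ and $\Omega\setminus F$, gives
\[
P(E\setminus F)+P(F\setminus E)\le P(E)+P(F).
\]
The sets on the left are competitors for $E$ and $F$ respectively. Hence $P(E\setminus F)=P(E)$, and $E\setminus F$ is minimizing. Its closed representative $E'$ meets $F$ in a compact null set, so $E'\cap F=\emptyset$ by the first paragraph. Thus $E'$ has positive distance from $K$, and $P(E)=P(E')+P(K)$. We conclude that $P(K)=0$, whence $|K|=0$.
\end{proof}

The quantitative version uses only the Caccioppoli and Sobolev inequalities. We keep the notation $d$ and $\Oo$ of \S3, and set $k_*:=\e_0\diam\Omega$.

\begin{prop}\label{prop:quant}
Let $E,F$ be minimizing in $\Omega$, with $0<\delta:=\dist(E,F)<k\le k_*$. If $E\cap\{d\le k\}$ is a compact subset of $\Oo$, then
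\[
\int_\delta^k\frac{ds}{\omega(s)}\le C .
\]
\end{prop}

\begin{proof}
Proposition~\ref{prop:cacc} applies with $f=d$ and any $t\in(0,k]$. In particular $\min_\Sigma d=\delta$, by~\eqref{eq:vol}. Put
\[
k_j=4^{-j}k,\qquad m_j=\mu(\{d<k_j\}),\qquad q_j=k_j/\omega(k_j).
\]
Let $J$ be the first index with $k_J<2\delta$. We claim that
\begin{equation}\label{eq:tele}
m_j^{2/n}-m_{j+1}^{2/n}\ge cq_j\qquad\text{for }0\le j<J .
\end{equation}

Lemma~\ref{lem:DG}, with $D=\Omega$ and $\sigma^2=Ck_j\omega(k_j)$, gives $m_j^{2/n}\ge cq_j$. This proves~\eqref{eq:tele} when $m_{j+1}\le m_j/2$.

Suppose instead that $m_{j+1}>m_j/2$. By~\eqref{eq:cacc},
\[
\int_{\{d<k_j/2\}}|\tg d|^2d\mu\le Ck_j\omega(k_j)m_j .
\]
Apply Lemma~\ref{lem:sob} to $\min\{1,(2-d/k_{j+1})_+\}$ and use the Cauchy--Schwarz inequality. We find
\[
q_j\,m_{j+1}^{2-2/n}\le Cm_j(m_j-m_{j+1}).
\]
By the concavity of $s^{2/n}$, it follows that $m_j^{2/n}-m_{j+1}^{2/n}\ge\frac2nm_j^{2/n-1}(m_j-m_{j+1})\ge cq_j$. This proves the claim.

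Summing~\eqref{eq:tele} gives $\sum_{j<J}q_j\le C\mu(\Omega)^{2/n}\le C$. Finally, $\int_{k_{j+1}}^{k_j}ds/\omega\le4q_j$ and $\int_\delta^{2\delta}ds/\omega\le\delta/\omega(\delta)\le k_*/\omega(k_*)$.
\end{proof}

\section{Behavior at a mean convex boundary}

Here $\Omega$ is strictly mean convex. The barriers we use are of the kind employed in~\cite{SWZ,JMN,FM}. Fix $\varrho_0>0$ so small that, with $N:=\{x\in\Omega:\varrho<\varrho_0\}$, we have $\varrho\in C^2(\bar N)$ and $\Mm\varrho\le-c$ a.e.\ in $N$. Since $\vp_{\xi\xi}$ is continuous and $b$ is uniformly Lipschitz in $\nu$, there is $\eta>0$ such that
\begin{equation}\label{eq:pert}
\|G\|_{C^2(\bar\Omega)}\le\eta\quad\Longrightarrow\quad|\nabla(\varrho+G)|\ge\tfrac12\ \text{ and }\ \Mm(-\varrho-G)>0\ \text{ a.e.\ in }N .
\end{equation}

\begin{lem}\label{lem:mc}
The domain $\Omega$ satisfies the barrier condition.
\end{lem}

\begin{proof}
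Let $V$ be as in Condition~\ref{cond:barrier} and let $x_1\in\partial\Omega\cap B_\e(x_0)$. Let $G$ be a positive multiple of $|x-x_1|^2$ to which~\eqref{eq:pert} applies, and put $\psi=t-\varrho-G$. For small $t>0$, the function $U=\psi_+$ is at most $1$ and has compact support in $B_\e(x_0)\cap\{\varrho<\varrho_0\}$. The sets $\{(1-U)\chi_V>s\}$, $0<s<1$, are competitors for $V$. By the coarea formula, \eqref{eq:min} holds for $V$, with its perimeter measure taken in $\R^n$.

The field $\vp_\xi(x,\nabla\psi)$ is Lipschitz on $\bar N$, and $\partial^*V\subset\bar\Omega$. The computation in Lemma~\ref{lem:barrier} therefore applies and gives $|V\cap\{\psi>0\}|=0$. Since $\psi(x_1)>0$, a neighborhood of $x_1$ contains no density point of $V$.
\end{proof}

\begin{lem}[Boundary modulus]\label{lem:bdry}
Let $u\in C(\bar\Omega)$ have least gradient, with boundary values $g\in C^\beta$, $0<\beta\le2$, and with $|u|\le\max|g|$. Then $\theta(r)\le C\|g\|_{C^\beta}\,r^{\beta/2}$.
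\end{lem}

\begin{proof}
We may assume $\|g\|_{C^\beta}=1$ and $r\le1$. Let $G\in C^2(\R^n)$ satisfy $G\ge g$ on $\partial\Omega$. Put $v=G+K\varrho$ with $K=C(1+\|G\|_{C^2})$. We take $C$ so large that~\eqref{eq:pert} applies to $G/K$ and that $v\ge u$ on $\bar\Omega\setminus N$.

We claim that $u\le v$. Suppose that $u(x)>t>t'>v(x)$ for some $x\in N$. Let $E$ be the closed representative of $\{u>t\}$, and let $\psi=t'-v$. The set $E\cap\{\psi\ge0\}$ lies in $\{u-v\ge t-t'\}$, which is a compact subset of $N$. Lemma~\ref{lem:barrier} gives $\psi(x)\le0$, a contradiction.

Mollifying an extension of $g$ with an even kernel at scale $\e\le1$, we obtain $g_\e$ with $|g_\e-g|\le C\e^\beta$ and $\|g_\e\|_{C^2}\le C\e^{\beta-2}$. The claim, applied to $\pm u$ with $G=\pm g_\e+C\e^\beta$, yields $|u-g_\e|\le C\e^\beta+C\e^{\beta-2}\varrho$. Hence $\theta(r)\le C\e^\beta+C\e^{\beta-2}r$. Take $\e=\sqrt r$.
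\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a measurable function $u$, let $u^*(x)$ and $u_*(x)$ be its essential upper and lower limits at $x$. Let $u_1,u_2$ be minimizers with data $g_1\le g_2$. We claim that
\begin{equation}\label{eq:order}
u_1^*\le(u_2)_*\qquad\text{everywhere in }\Omega .
\end{equation}
Suppose instead that $u_1^*(x)>t>s>(u_2)_*(x)$. Let $E$ and $F$ be the closed representatives of the minimizing sets $\{u_1>t\}$ and $\{u_2<s\}$. Then $x\in E\cap F$. At each $x_0\in\partial\Omega$ we have $g_1(x_0)<t$ or $g_2(x_0)>s$. By the definition of $BV_{g_i}(\Omega)$, some neighborhood of $x_0$ misses $E$ or $F$. Thus $E\cap F$ is a nonempty compact subset of $\Omega$, contrary to Proposition~\ref{prop:sep}. This proves~\eqref{eq:order}, and with it (ii).

Comparison with constants gives $\min g\le u_*\le u^*\le\max g$ for every minimizer $u$. Taking $u_1=u_2=u$ in~\eqref{eq:order} gives $u^*=u_*$. This function is both upper and lower semicontinuous, and it equals $u$ at Lebesgue points. Since $u\in BV_g(\Omega)$, it extends continuously to $\bar\Omega$ with boundary values $g$. Together with Proposition~\ref{prop:facts}(a), this proves (i).

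By~\cite[Thm.~1.1]{JMN}, a minimizer in $BV_g(\Omega)$ exists whenever $\vp$ is continuous, $\vp(x,\cdot)$ is a norm uniformly comparable to $|\cdot|$, and the bounded Lipschitz domain $\Omega$ satisfies the barrier condition. It is unique by (ii), which proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We use a dead core profile, as in~\cite{V}, to force many level surfaces onto one disk. Let $W(s)=\int_0^s\omega$ and
\[
a(x):=1+\tfrac12W(|x_n|).
\]
Then $\nabla a=\frac12\operatorname{sgn}(x_n)\,\omega(|x_n|)e_n$ has modulus of continuity $\omega$, so (H1)--(H3) hold in $\Omega=B_1(0)$. Since $x\cdot\nabla a\ge0$, the ball is strictly mean convex. By Lemma~\ref{lem:mc} and~\cite[Thm.~1.1]{JMN}, the barrier condition holds and minimizers exist.

By concavity, $W(s)\ge s\omega(s)/2$. As~\eqref{V} fails, the function $s\mapsto\int_0^s(2W)^{-1/2}$ is finite. It is unbounded because $W$ grows at most quadratically. Let $H$ be its inverse, extended by $0$ to negative arguments. Then $H\in C^2(\R)$ is positive on $(0,\infty)$, and
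\[
H''=\omega(H),\qquad0\le H'(s)\le s_+\,\omega(H(s)).
\]
Write $x=(x',x_n)$ and put $h(x')=H(\e(|x'|-\frac12))$. This function is convex and of class $C^2$. It vanishes exactly for $|x'|\le1/2$, and $\Delta h\le(n-1)\e^2\omega(h)$.

Let $\psi=x_n-h(x')$ and $Q=\sqrt{1+|\nabla h|^2}$. By convexity, $\dv(\nabla h/Q)\le\Delta h/Q$. On $\Omega\cap\{\psi>0\}$ we have $x_n>h\ge0$, and so
\[
\Mm\psi=\frac{\partial_na}Q-a\dv\frac{\nabla h}Q\ge\frac{\omega(x_n)}Q\Big(\frac12-(n-1)\e^2\max_{\bar\Omega}a\Big)>0
\]
once $\e$ is fixed small enough.

On the compact set $\partial\Omega\cap\{\psi\ge0\}$ we have $g=x_n>0$, hence $g\ge2t_0$ for some $t_0>0$. Let $u$ be any minimizer. The closed representative of $\{u<t_0\}$ then meets $\{\psi\ge0\}$ in a compact subset of $\Omega$. By Lemma~\ref{lem:barrier},
\[
u\ge t_0\quad\text{a.e.\ in }\Omega\cap\{x_n>h(x')\}.
\]
The function $-u(x',-x_n)$ is also a minimizer, so $u\le-t_0$ a.e.\ in $\Omega\cap\{x_n<-h(x')\}$. Thus $u$ jumps by at least $2t_0$ across $\{x_n=0,\ |x'|<1/2\}$.
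\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:modulus}]
Let $|x-y|<k\le k_*$, and suppose that $u(x)-u(y)>2\theta(3k)$. Choose $u(y)<s<t<u(x)$ with $t-s>2\theta(3k)$. Let $E\ni x$ and $F\ni y$ be the closed representatives of $\{u>t\}$ and $\{u<s\}$. Since $u\in C(\bar\Omega)$, we have $u\ge t$ on $\bar E$ and $u\le s$ on $\bar F$. Hence $0<\dist(E,F)\le|x-y|$.

Let $x'\in E$ satisfy $d(x')\le k$. If $\varrho(x')\le2k$, then $x'$ and a nearest point of $\bar F$ both lie within $3k$ of one point of $\partial\Omega$. This would give $t-s\le2\theta(3k)$, which is false. So $E\cap\{d\le k\}$ is a compact subset of $\Oo$, and Proposition~\ref{prop:quant} gives $\int_{|x-y|}^kds/\omega\le C$. This proves (i).

If $\omega$ is linear, the integral condition in (i) holds for $k=C_1|x-y|$ with a fixed $C_1$. This proves (ii) when $C_1|x-y|\le k_*$. In the remaining case we use $|u(x)-u(y)|\le2\theta(\diam\Omega)$ and enlarge the constant. Finally, (iii) follows from (ii) and Lemma~\ref{lem:bdry}.
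\end{proof}

\end{document}
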